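\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Lef}{\mathsf{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dv}{\operatorname{div}^{\Omega}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The stability of K\"ahler-Ricci solitons\\ under non-integrable variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
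Pali reduced the sign of the Hessian of Perelman's $\cW$ functional at a compact K\"ahler-Ricci soliton, along integrable variations of the complex structure, to the sign of a quadratic form over $H^1(X,T_X)$. We show that integrability is not needed when the normalized soliton potential is greater than $-2$, and that this bound always holds in complex dimension at most three. Under the same bound, the soliton is a local maximum of Perelman's entropy among all almost K\"ahler metrics compatible with its symplectic form if and only if Pali's form is non-negative. Both thresholds are optimal. In every dimension $n\geqslant4$ there is a soliton which is stable in all integrable directions and unstable in a non-integrable one, and the constant $-2$ cannot be lowered. In arbitrary dimension we bound the Hessian over the non-integrable directions, with a dimensional constant which is optimal up to a bounded error.
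\end{abstract}

\section{Introduction and statement of the main result}

We study the following problem. Let $(X,J,g)$ be a compact shrinking K\"ahler-Ricci soliton of complex dimension $n$, with symplectic form $\omega:=gJ$. Does its stability remain a question about $H^1(X,T_X)$ when $J$ moves among all the almost complex structures compatible with $\omega$?

We use the conventions of \cite{Pal}. Thus $\Ric(g)+\nabla df=g$, the volume form $\Omega:=e^{-f}dV_g$ has mass one, and
\[
F:=f-\int_Xf\,\Omega,\qquad \xi:=J\nabla f .
\]
The products $(\cdot,\cdot)$, the norms $\|\cdot\|$ and the adjoints are those of $L^2(\Omega)$. We write $v^*:=g^{-1}v$ for a symmetric $2$-tensor $v$, and $V^*:=V/\Omega$ for a form $V$ of top degree. We set
\[
\Delta^\Omega:=\nabla^*\nabla,\qquad \cL:=\Delta^\Omega-2\mathcal R_g\ast .
\]
The pair $(g,\Omega)$ is a critical point of Perelman's functional \cite{Per}
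\[
\cW(g,\Omega)=\int_X\left[|\nabla f|^2+\Scal(g)+2f-2n\right]\Omega,\qquad f=\log\frac{dV_g}{\Omega},
\]
defined over metrics and volume forms of mass one. We denote by $Q(v,V)$ its second variation at this point in the direction $(v,V)$, where $\int_XV=0$.

Let $\cE$ be the space of smooth $J$-anti-invariant symmetric $2$-tensors. The almost K\"ahler metrics compatible with $\omega$ are the metrics $g_v:=g\exp(v^*)$, $v\in\cE$. Consider the spaces
\begin{align*}
\widehat\bT&:=\left\{(v,V)\mid v\in\cE,\ L_{\nabla^*v^*+\nabla V^*}\,\omega=0\right\},\\
\bT&:=\big\{(v,V)\in\widehat\bT\mid \db v^*=0\big\}.
\end{align*}
The second one is the space $\bT^J_{g,\Omega}$ of \cite{Pal}, and $\db v^*=0$ is the linearized integrability condition. Let $\cH\simeq H^1(X,T_X)$ be the space of $\Omega$-harmonic $T_X$-valued $(0,1)$-forms, let $A_v\in\cH$ be the harmonic part of $v^*$, and set
\[
q(A):=\int_X|A|^2F\,\Omega,\qquad \cH_0:=\{A\in\cH\mid q(A)=0\}.
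\]
Let $\mathbb O\subset\bT$ be the tangent space to the orbit of $(g,\Omega)$ under symplectomorphisms. We identify a divergence free symmetric endomorphism $A$ with the pair $(gA,0)$. The main theorem of \cite{Pal} asserts the following for all $(v,V)\in\bT$:
\begin{equation}\label{stab}
q(A_v)\geqslant0\ \Longrightarrow\ Q(v,V)\leqslant0,\ \text{with equality iff }(v,V)\in\mathbb O\oplus\cH_0 .
\end{equation}

The directions missing from $\bT$ are described by the space
\[
\cN:=\left\{N=v^*\mid v\in\cE,\ \db^*N=0,\ N\perp\cH\right\},
\]
which has infinite dimension for $n\geqslant2$. Over $J$-anti-linear endomorphisms we consider the symmetric operator $\Xi:=-JL_\xi$, and we set
\[
\kappa:=\max_X\left(\tfrac14|\nabla F|^2-F\right).
\]

\begin{theorem}[Main result. Stability without integrability]\label{main}
Let $(X,J,g)$ be a compact K\"ahler-Ricci soliton of complex dimension $n$.

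\textbf{(A)} We have $\widehat\bT=\bT\oplus\cN$. For all $(v,V)\in\bT$ and $N\in\cN$,
\begin{align}
Q(v+gN,V)&=Q(v,V)-\tfrac12(\cL N,N),\label{split}\\
(\cL N,N)&\geqslant2\|N\|^2+\max\left\{-\kappa\|N\|^2,\ (\Xi N,N)\right\}.\label{gap}
\end{align}
Moreover $\kappa<n$, and $\kappa=-\min F$ whenever $\min F\geqslant-2$.

\textbf{(B)} If $n\leqslant3$, then $\min F>-2$.

\textbf{(C)} If $n\leqslant3$, or more generally if $\min F>-2$, then \eqref{stab} holds for all $(v,V)\in\widehat\bT$. Over an arbitrary soliton, \eqref{stab} holds for all $(v,V)\in\widehat\bT$ whose component $N$ satisfies $(\Xi N,N)\geqslant0$, in particular when $L_\xi v=0$.
\end{theorem}

This has a non-linear consequence for Perelman's shrinker entropy $\nu$. No non-degeneracy of $q$ is required.

\begin{theorem}\label{locmax}
Assume $n\leqslant3$, or more generally $\min F>-2$. Then $g$ is a local maximum of $\nu$, in the smooth topology, among all almost K\"ahler metrics compatible with $\omega$ if and only if $q\geqslant0$ over $\cH$.
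\end{theorem}

It is natural to hope that \eqref{stab} holds over $\widehat\bT$ for every soliton, as it does for K\"ahler-Einstein metrics. This is false, and both thresholds above are optimal.

\begin{theorem}\label{sharp}
For every $n\geqslant4$ there exist a compact K\"ahler-Ricci soliton of dimension $n$ with $q\equiv0$, and a non-zero $N\in\cN$, such that
\[
\cL N=(2+\min F)N,\qquad \min F<-2 .
\]
Thus $Q\leqslant0$ over $\bT$, while $Q(gN,0)>0$ and $g$ is not a local maximum of $\nu$ among the compatible almost K\"ahler metrics. The examples can be chosen with $2+\min F<5-n$ for every $n$. They can also be chosen with $\min F\to-2$ as $n\to\infty$.
\end{theorem}

So the integrability assumption can be removed for all solitons of dimension $n$ exactly when $n\leqslant3$. For $n\geqslant4$, the infimum over all such solitons of the first eigenvalue of $\cL$ on $\cN$ lies in $[2-n,5-n)$. We do not determine its exact value.

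\section{Other works on the subject}

For K\"ahler-Einstein metrics, Koiso \cite{Koi1} identified $\cL$ over $\cE$ with twice the Dolbeault Laplacian (see also \cite{D-W-W}). Integrability then plays no role in the sign. For solitons, Tian-Zhu \cite{Ti-Zh2} treated the variations of the K\"ahler potential, Hall-Murphy \cite{Ha-Mu2} found the form $q$, and Pali \cite{Pal} proved \eqref{stab} over $\bT$. Tian-Zhang-Zhu \cite{T-Z-Z} related $q$ to the action of the soliton vector field, and studied the local maximality of the entropy and the K\"ahler-Ricci flow over the Kuranishi family. These four works concern integrable variations. The class of $\omega$ must be kept fixed up to scale, since solitons with $h^{1,1}>1$ are otherwise unstable \cite{Ha-Mu1}.

The closest results on the whole of $\cE$ concern steady and expanding solitons. Their stability was proved by Naff-Ozuch \cite{Na-Oz} for surfaces and by Lavoyer-Thompson \cite{La-Th} in all dimensions. Transposed to shrinking solitons, the computation in \cite{La-Th} gives $\cL\geqslant-\kappa$ over $\cE$. This bound is negative unless $g$ is Einstein. The point of \eqref{gap} is the additional term $2$. We gain it by applying an estimate of the same kind to a second derivative of $N$. When this derivative vanishes, $N$ comes from $H^1(X,\Lambda^2T_X)$, and this group also produces our examples. A related link between cohomology and special eigenmodes appears for Sasaki-Einstein manifolds in \cite{E-S-T}.

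Lemma \ref{weights}(c) is a vanishing statement of a known type (compare \cite{Tel}), which we prove by Witten's deformation as in \cite{Ma-Wu}. For threefolds we use Okounkov bodies \cite{Oko}, \cite{La-Mu}, but no list of solitons. The first step in the proof of theorem \ref{locmax} is a weighted form of an observation of Blair-Ianu\c s \cite{Bl-Ia}. It rests on the moment map of Donaldson \cite{Don}, whose weighted version is due to Inoue \cite{Ino}.

\section{The K\"ahler set up}

\subsection{Known variation formulas}

We will use the following facts. For arbitrary $(v,V)$, by \cite[Section 17.2]{Pal},
\begin{equation}\label{hess}
-2Q(v,V)=(\cL v,v)-2\big((\Delta^\Omega-2)V^*,V^*\big)-2\|\nabla^*v^*+\nabla V^*\|^2 .
\end{equation}
The potential satisfies $\Delta^\Omega F=2F$. The first positive eigenvalue of $\Delta^\Omega$ on functions is at least $2$, and the real solutions of $\Delta^\Omega u=2u$ have $J$-invariant Hessian \cite[Sections 13 and 18]{Pal}.

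By \cite{Ca-Zh2}, the operator $\cL$ commutes with the orthogonal projection $\Pi$ from symmetric $2$-tensors onto $\Ker\nabla^*$. Moreover, for symmetric tensors $v$ and vector fields $Y$,
\begin{gather}
\nabla^*\cL v^*=(\Delta^\Omega-1)\nabla^*v^*,\qquad \dv\Delta^\Omega Y=(\Delta^\Omega-1)\dv Y,\label{comm}\\
\tfrac12\|L_Yg\|^2=\big((\Delta^\Omega-1)Y,Y\big)+\|\dv Y\|^2 .\label{yano}
\end{gather}
Finally, if $v$ is divergence free and orthogonal to $\Ric(g)$, then the second variation of $\nu$ in the direction $v$ is a positive multiple of $-(\cL v,v)$, by \cite{Ca-Zh1}. Since $\Ric(g)$ is $J$-invariant, we infer for $v\in\cE$ and small $t\neq0$
\begin{equation}\label{unstable}
\nabla^*v=0,\quad(\cL v,v)<0\quad\Longrightarrow\quad\nu(g_{tv})>\nu(g).
\end{equation}

We view $J$-anti-linear endomorphisms as $T_X$-valued $(0,1)$-forms. Composition with $J$ on the left is then multiplication by $i$, and $\nabla^*=\db^*$ over such forms. Let $\Delta'':=\db\,\db^*+\db^*\db$.

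\begin{lemma}\label{weitz}
Over $J$-anti-linear endomorphisms we have $\cL=2\Delta''+\Xi$.
\end{lemma}

\begin{proof}
Corollary 2 in \cite[Section 14]{Pal} states
\[
\cL A=2\Delta''A+\Ric^*(g)A+A\Ric^*(g)-2A-J\nabla_\xi A .
\]
The endomorphism $H:=\nabla^2f=\mathbb I-\Ric^*(g)$ commutes with $J$, and $\nabla\xi=JH$. Hence $L_\xi A=\nabla_\xi A-J(HA+AH)$. So $\Xi A=-J\nabla_\xi A-HA-AH$, as required.
\end{proof}

\subsection{Forms with values in the anticanonical bundle}

We equip $E:=K_X^{-1}$ with the hermitian metric $e^{-f}\det g$, whose curvature form is $\omega$. The holomorphic isomorphism $\Lambda^pT_X\simeq\Lambda^{n-p,0}\otimes E$ identifies $L^2(\Omega)$ with the usual $L^2$ product of $E$-valued forms, up to a constant factor. It therefore respects $\Delta''$.

Let $\partial+\db$ be the Chern connection of $E$, let $\Lef:=\omega\wedge$ and $\Lambda:=\Lef^*$, and let $\Delta':=\partial\partial^*+\partial^*\partial$. Braces will denote anticommutators. Over $E$-valued $(p,r)$-forms, the K\"ahler identities \cite[Chapter VII]{Dem} give
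\begin{gather}
[\db^*,\Lef]=i\partial,\qquad[\Lambda,\partial]=i\db^*,\qquad[\Lambda,\db]=-i\partial^*,\qquad\{\partial,\db^*\}=0,\label{K1}\\
\{\partial,\db\}=-i\Lef,\qquad\{\partial^*,\db^*\}=i\Lambda,\qquad\Delta''=\Delta'+p+r-n .\label{K2}
\end{gather}
They imply
\begin{equation}\label{K3}
\Delta''\Lef=\Lef(\Delta''+1),\qquad\Delta''\Lambda=\Lambda(\Delta''-1).
\end{equation}
A $J$-anti-linear endomorphism $A$ is now an $E$-valued $(n-1,1)$-form, and $\Lef A$ is a constant multiple of the alternating part of $gA$. So $A$ is symmetric if and only if $\Lef A=0$. In this degree the condition is equivalent to $\Lambda A=0$. By \eqref{K3}, the spectral projections of $\Delta''$ preserve symmetric endomorphisms. They also preserve $\cN$.

The holomorphic Killing field $\xi$ acts naturally on $E$. The operator $\Xi=-iL_\xi$ is thus defined over all $E$-valued forms, and it commutes with all the operators above. We call its eigenvalues \emph{weights}.

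\begin{lemma}\label{weights}
\textbf{(a)} For $A\in\cH$ we have $(\cL A,A)=(\Xi A,A)=q(A)$.

\textbf{(b)} Over $E$-valued $(p,r)$-forms with $p+r=n$ we have $2\Delta''+\Xi\geqslant-\kappa$.

\textbf{(c)} For all $p,r$, the weights of $H^{p,r}(X,E)$ are at least $\min F$.
\end{lemma}

\begin{proof}
Let $Z:=(\nabla f)^{1,0}$, so that $\xi=i(Z-\overline Z)$, and let $\Box f:=g^{k\bar l}f_{k\bar l}$. We have $|\partial f|^2=\frac12|\nabla f|^2$, and the equation $\Delta^\Omega F=2F$ reads
\begin{equation}\label{potential}
F=|\partial f|^2-\Box f .
\end{equation}
A section $s$ of $E$ satisfies $L_\xi s=\nabla_\xi s-i(\Box f)s$, while its Chern derivative along $\xi$ is $\nabla_\xi s-i|\partial f|^2s$. The difference is $iFs$. Since $\Xi$ preserves the bidegree, Cartan's formula gives
\[
\Xi=F+\{\partial,\iota_Z\}-\{\db,\iota_{\overline Z}\}.
\]
Set $D':=\partial+\partial^*$, $D'':=\db+\db^*$, $c':=\partial f\wedge+\,\iota_Z$ and $c'':=\db f\wedge+\,\iota_{\overline Z}$. For a $(p,r)$-form $\phi$ we have $|c'\phi|=|c''\phi|=|\partial f||\phi|$ and
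\begin{equation}\label{weightformula}
(\Xi\phi,\phi)=(F\phi,\phi)+\re(D'\phi,c'\phi)-\re(D''\phi,c''\phi).
\end{equation}
If $p+r=n$ then $\|D'\phi\|=\|D''\phi\|$ by \eqref{K2}. Together with lemma \ref{weitz} this gives (a). It also gives
\begin{align*}
\big((2\Delta''+\Xi)\phi,\phi\big)={}&\|(D'+\tfrac12c')\phi\|^2+\|(D''-\tfrac12c'')\phi\|^2\\
&+\big((F-\tfrac12|\partial f|^2)\phi,\phi\big),
\end{align*}
which proves (b). In any bidegree and for any $t>0$, the identities \eqref{K2} and \eqref{weightformula} imply
\[
\|(D''+tc'')\phi\|^2=\|(D'+tc')\phi\|^2+(p+r-n)\|\phi\|^2+2t\big((F-\Xi)\phi,\phi\big).
\]
The complex $e^{-tf}\db e^{tf}$ is equivariantly isomorphic to the Dolbeault complex. So if $w$ is a weight of $H^{p,r}(X,E)$, there is a form $\phi\neq0$ of weight $w$ with $(D''+tc'')\phi=0$. Then $2t(\min F-w)\leqslant n-p-r$. Letting $t\to\infty$ we obtain (c).
\end{proof}

\section{The spectrum of $\cL$ over the space $\cN$}

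\begin{proposition}\label{spectrum}
Let $N\in\cN$ be non-zero, with $\Delta''N=\lambda N$ and $\Xi N=wN$. Then
\[
\lambda\geqslant1,\qquad2\lambda+w\geqslant2-\kappa .
\]
Moreover there is a weight preserving isomorphism
\begin{equation}\label{iso}
H^1(X,\Lambda^2T_X)\simeq\cN\cap\Ker(\Delta''-1).
\end{equation}
\end{proposition}

\begin{proof}
We have $\lambda>0$, since $N\perp\cH$. From $\Lef N=0$, $\db^*N=0$ and \eqref{K1} we infer $\partial N=0$. The $(n-2,1)$-form $\beta:=\partial^*N$ has weight $w$. It is non-zero, because $\partial\beta=\Delta'N=\lambda N$. It satisfies $\Delta'\beta=\lambda\beta$, so \eqref{K2} gives
\[
\Delta''\beta=(\lambda-1)\beta,\qquad\db^*\beta=i\Lambda N-\partial^*\db^*N=0 .
\]
In particular $\lambda\geqslant1$.

If $\lambda=1$, then $\beta$ is harmonic, and lemma \ref{weights}(c) gives $w\geqslant\min F\geqslant-\kappa$. If $\lambda>1$, then $\db\beta$ is a non-zero $(n-2,2)$-form of weight $w$ on which $\Delta''=\lambda-1$. Lemma \ref{weights}(b) gives $2(\lambda-1)+w\geqslant-\kappa$. In both cases $2\lambda+w\geqslant2-\kappa$.

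Conversely, let $\beta$ be any harmonic $E$-valued $(n-2,1)$-form. By \eqref{K3} we have $\Delta''\Lambda\beta=-\Lambda\beta$, so $\Lambda\beta=0$. Then $\partial^*\beta=0$ by \eqref{K1}, and $\Delta'\beta=\beta$ by \eqref{K2}. The form $N:=\partial\beta$ therefore satisfies
\[
\partial^*N=\beta,\qquad\Delta''N=N,\qquad\db^*N=-\partial\db^*\beta=0,\qquad\Lambda N=i\db^*\beta=0 .
\]
So $\partial$ and $\partial^*$ are inverse isomorphisms between the harmonic $(n-2,1)$-forms and $\cN\cap\Ker(\Delta''-1)$.
\end{proof}

\begin{lemma}\label{gradient}
Let $a:=-\min F$. Then $|\partial f|^2\leqslant a(F+a)$. Moreover $a\leqslant\kappa<n$, and $\kappa=a$ if $a\leqslant2$.
\end{lemma}

\begin{proof}
We may assume $F\not\equiv0$. Fix $b>a$ and let $c>0$ be the maximum of $|\partial f|^2/(F+b)$. At a point where it is attained, the function $|\partial f|^2-c(F+b)$ has a maximum equal to zero. There $\nabla f\neq0$ and $\nabla^2f\cdot\nabla f=c\nabla f$. Since $\nabla^2f$ commutes with $J$, we get $|\nabla^2f|^2\geqslant2c^2$. The weighted Bochner formula reads $-\Delta^\Omega|\partial f|^2=|\nabla^2f|^2-2|\partial f|^2$. So at this point
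\[
0\geqslant-\Delta^\Omega\left(|\partial f|^2-cF\right)\geqslant2c^2-2c(F+b)+2cF=2c(c-b).
\]
Thus $c\leqslant b$, and the first claim follows as $b\to a$. If $a\leqslant2$ it gives $\frac12|\partial f|^2-F\leqslant a$. The inequality $\kappa\geqslant a$ is clear. Finally, compact shrinking solitons have positive scalar curvature, so \eqref{potential} gives $|\partial f|^2-F=n-\frac12\Scal(g)<n$.
\end{proof}

\section{Unstable non-integrable variations}\label{examples}

We recall the solitons of Koiso \cite{Koi2} (see also \cite{Da-Wa}). Let $Y$ be a K\"ahler-Einstein Fano manifold of dimension $m=n-1$, and let $M$ be a line bundle with $c_1(M)=\theta c_1(Y)$, $0<\theta<1$. Let $\pi:X\to Y$ be the $\bP^1$-bundle obtained by adding a section at infinity to the total space of $M^{-1}$, and let $z$ be a linear fiber coordinate on $M^{-1}$. Then $X$ carries a K\"ahler-Ricci soliton with
\[
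(\nabla f)^{1,0}=a\,z\partial_z,\qquad F=ax .
\]
Here $x:X\to[-1,1]$ is the moment map of the circle action, equal to $-1$ on the zero section. It sends $dV_g$ to a multiple of $(1+\theta x)^mdx$. The constant $a$ is the zero of the strictly decreasing function
\[
I(b):=\int_{-1}^1x(1+\theta x)^me^{-bx}dx .
\]
Since $\log\frac{1+y}{1-y}>2y$ for $0<y<1$, comparing the integrand at $x$ and $-x$ shows $I(m\theta)>0$. Hence
\begin{equation}\label{lower}
-\min F=a>m\theta .
\end{equation}

\begin{proof}[Proof of theorem \ref{sharp}]
Let $n\geqslant4$ and let $Y\subset\bP^n$ be the Fermat hypersurface of degree $d$. Let $M=\cO_Y(k)$, with $2\leqslant k\leqslant d$ and $k<n+1-d$. The manifold $Y$ is K\"ahler-Einstein (see \cite{A-G-P}), and $\theta=k/(n+1-d)$.

The sheaf $\pi_*T_{X/Y}=M^{-1}\oplus\cO_Y\oplus M$ is locally spanned by $\partial_z,z\partial_z,z^2\partial_z$. Its summands have weights $-a,0,a$, and $R^1\pi_*T_{X/Y}=0$. The cohomology of a bundle pulled back from $Y$ has weight zero. We use the equivariant sequences
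\begin{gather*}
0\to T_{X/Y}\to T_X\to\pi^*T_Y\to0,\\
0\to T_{X/Y}\otimes\pi^*T_Y\to\Lambda^2T_X\to\pi^*\Lambda^2T_Y\to0 .
\end{gather*}
Since $H^1(Y,M^{\pm1})=0$, the first one shows that $H^1(X,T_X)$ has no non-zero weight. So $q\equiv0$ by lemma \ref{weights}(a). The second one shows that the part of weight $-a$ of $H^1(X,\Lambda^2T_X)$ is $H^1(Y,T_Y(-k))$.

This group is non-zero. Indeed the Euler sequence and $k\geqslant2$ give $H^0(Y,T_{\bP^n}|_Y(-k))=0$. The normal bundle sequence then embeds $H^0(Y,\cO_Y(d-k))$ in $H^1(Y,T_Y(-k))$. By \eqref{iso} and lemma \ref{weitz} there is a non-zero $N\in\cN$ with $\cL N=(2-a)N$.

Take first $d=k=2$. Then $m\theta=2$, so $a>2$ by \eqref{lower}. For fixed $b>2$ the number $I(b)$ tends to $\int_{-1}^1xe^{(2-b)x}dx<0$ as $n\to\infty$. Hence $a\to2$.

Take now $d=\lceil n/2\rceil$ and $k=\lfloor n/2\rfloor$. Then $m\theta=(n-1)k/(k+1)$, which is at least $2$ and greater than $n-3$. Hence $2-a<\min\{0,5-n\}$.

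The remaining assertions follow from Pali's theorem, \eqref{hess} and \eqref{unstable}.
\end{proof}

The first example is the fourfold $\bP(\cO\oplus\cO(2))$ over the quadric threefold.

\section{The soliton potential over Fano threefolds}

\begin{proposition}\label{threefold}
Every compact K\"ahler-Ricci soliton of complex dimension three satisfies $\min F>-2$.
\end{proposition}

We show that $\min F\leqslant-2$ would force the anticanonical degree to be too large. Two elementary estimates are postponed to the appendix.

\begin{proof}
Assume that $a:=-\min F\geqslant2$.

\textbf{STEP I. Reduction.} We use two facts from the classification of smooth Fano threefolds \cite{Is-Pr}.
\begin{itemize}
\item We have $(-K_X)^3\leqslant56$, unless $X$ is $\bP^3$ or $\bP(\cO\oplus\cO(2))$ over $\bP^2$.
\item The bundle $E$ is very ample outside the families 1.1, 1.2, 1.11, 2.1, 2.2, 2.3, 9.1, 10.1.
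\end{itemize}
In these eight families $\operatorname{Aut}^0(X)$ is trivial or $\operatorname{PGL}_2$, by \cite{C-P-S}. For them and for $\bP^3$ the Futaki character vanishes, so $F=0$. Over $\bP(\cO\oplus\cO(2))$ the soliton is Koiso's, by uniqueness \cite{Ti-Zh1}, with $m=2$ and $\theta=2/3$. Here
\[
-36\,I(2)=\Big[(3+2x)^3e^{-2x}\Big]_{-1}^1=125e^{-2}-e^2>0,
\]
so $a<2$. We may therefore assume that $E$ is very ample and $(-K_X)^3\leqslant56$.

\textbf{STEP II. The distribution of the potential.} Let $\rho(t)dt$ be the image of $\omega^3/(3!(2\pi)^3)$ under the function $t:=2+2F/a\geqslant0$. Its mass is $(-K_X)^3/6$. The function $s\mapsto\int_XFe^{-sF}\omega^3$ is decreasing and vanishes at $s=1$. It is thus non-negative at $s=2/a$, that is
\begin{equation}\label{mean}
\int_0^\infty(t-2)e^{-t}\rho(t)\,dt\geqslant0 .
\end{equation}
In the rest of the proof, weights refer to the operator $2\Xi/a$. Let $p$ be a minimum point of $F$. By \eqref{potential}, the weights $0\leqslant a_1\leqslant a_2\leqslant a_3$ of the holomorphic cotangent space at $p$ satisfy
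\[
a_1+a_2+a_3=2,
\]
and $E_p$ has weight $-2$. Set $l(y):=a_1y_1+a_2y_2+a_3y_3$. For a convex body $P\subset\mathbb R^3$, let $\rho_P$ be the density of the image under $l$ of the Lebesgue measure of $P$. It is continuous on $l(P)$, and $\sqrt{\rho_P}$ is concave there by the Brunn-Minkowski inequality.

By the Duistermaat-Heckman asymptotics,
\begin{equation}\label{DH}
\rho\,dt=\lim_{k\to\infty}k^{-3}\sum_w\delta_{2+w/k},
\end{equation}
where $w$ runs over the weights of $H^0(X,E^k)$, with multiplicity. Choose weight vectors $s_0,\dots,s_3\in H^0(X,E)$ such that $s_0(p)\neq0$ and the functions $z_j:=s_j/s_0$ are coordinates centered at $p$, of weights $a_j$. Let $\Sigma$ be the Okounkov body of $E$ for the flag $\{z_3=0\}\supset\{z_2=z_3=0\}\ni p$, indexed so that $z_j$ has valuation $e_j$. A weight vector in $H^0(X,E^k)$ with leading monomial $z^\alpha s_0^k$ has weight $l(\alpha)-2k$. The rescaled leading exponents equidistribute in $\Sigma$ (see \cite{Oko}, \cite{La-Mu}), so $\rho=\rho_\Sigma$. In particular $\sqrt\rho$ is concave on its support, which is an interval starting at $0$.

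\textbf{STEP III. A lower bound for $\rho$.} We claim that $\rho\geqslant\rho_P$ for one of the polytopes
\begin{equation}\label{polytopes}
\begin{aligned}
P&=\operatorname{conv}(0,2e_1,e_2,e_3),\\
P&=\{y\in\mathbb R^3_{\geqslant0}\mid y_2+y_3\leqslant1,\ y_1\leqslant1+k_2y_2+k_3y_3\},
\end{aligned}
\end{equation}
where $k_2+k_3=1$ and $k_2,k_3\geqslant-1$.

Let $C$ be the component of $\{s_2=s_3=0\}$ through $p$. It is invariant under $\xi$. Suppose that $C$ is not a line in the anticanonical embedding. Then the sections of $E$ restrict to a space of dimension at least three on $C$. One of them vanishes on $C$ at $p$ to a finite order $j\geqslant2$, so $je_1\in\Sigma$. Hence $\Sigma$ contains the first polytope.

Suppose that $C$ is a line. Its conormal bundle $U$ has degree $1$, and $U\otimes E$ is globally generated. So $U=\cO(k_2)\oplus\cO(k_3)$ with $k_2,k_3$ as above. The summand of higher degree is invariant, and averaging over the compact torus generated by $\xi$ gives an invariant complement. We label the summands so that their weights at $p$ are $a_2,a_3$.

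Let $D$ be the exceptional divisor of the blow-up of $C$, and let $H$ be the pull-back of $E$. Since $H-D$ is nef, the divisor $(k+1)H-(j+2)D$ is ample for $0\leqslant j\leqslant k-2$. Kodaira's theorem gives $H^1(kH-(j+1)D)=0$. So, for these $j$, the $j$-th graded piece of $H^0(X,E^k)$ for the order of vanishing along $C$ is the whole of $H^0(C,E^k\otimes S^jU)$. The weights of this space are the numbers $l(\alpha)-2k$, with
\[
\alpha\in\mathbb Z_{\geqslant0}^3,\qquad\alpha_2+\alpha_3=j,\qquad\alpha_1\leqslant k+k_2\alpha_2+k_3\alpha_3 .
\]
Now \eqref{DH} gives $\rho\geqslant\rho_P$ for the second polytope.

\textbf{STEP IV. Conclusion.} By \eqref{mean}, lemma \ref{concave} applies to $\rho$. Its first inequality, together with lemma \ref{slice}, gives $\rho(1/2)\geqslant3/8$. Its second inequality then gives
\[
(-K_X)^3=6\int_0^\infty\rho\,dt\geqslant6\cdot25\cdot\tfrac38>56,
\]
a contradiction.
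\end{proof}

\section{The sign of the second variation over $\widehat\bT$}

\begin{proof}[Proof of the main theorem \ref{main}]
Let $(v,V)\in\widehat\bT$. Since $b_1(X)=0$, there is a function $u$ with $\db^*v^*+\nabla V^*=J\nabla u$. Hence
\[
\db\,\db^*v^*=J\db\nabla u-\db\nabla V^*
\]
is symmetric. The $\db$-exact part of $v^*$ is obtained from this tensor by applying the Green operator of $\Delta''$, so it is symmetric too. The same holds for $A_v$. Therefore the $\db^*$-exact part $N$ of $v^*$ is symmetric, and it lies in $\cN$. As $\nabla^*N=0$, we have $(v-gN,V)\in\bT$. Conversely $\cN\subset\widehat\bT$, and $\cN$ is orthogonal to $\Ker\db$. This proves $\widehat\bT=\bT\oplus\cN$.

By lemma \ref{weitz} the operator $\cL$ preserves $\cN$. So $(\cL N,v^*)=0$ whenever $\db v^*=0$, and \eqref{hess} implies \eqref{split}. We obtain \eqref{gap} by expanding $N$ in joint eigenvectors of $\Delta''$ and $\Xi$ and applying proposition \ref{spectrum}. Lemma \ref{gradient} completes the proof of (A).

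Statement (B) follows from $-\min F\leqslant\kappa<n$ when $n\leqslant2$, and from proposition \ref{threefold} when $n=3$.

Under either assumption of (C), part (A) gives $(\cL N,N)>0$ unless $N=0$. The tensors $v$ and $v-gN$ have the same harmonic part. So (C) follows from \eqref{split} and from Pali's theorem applied to $(v-gN,V)$.
\end{proof}

\section{Local maximality among almost K\"ahler metrics}

The following lemma deals with the elements of $\cE$ which are not divergence free.

\begin{lemma}\label{divfree}
If $v\in\cE$ satisfies $\cL v=\epsilon v$ with $\epsilon\leqslant0$, then $v^*\in\cH\oplus\cN$.
\end{lemma}

\begin{proof}
Let $Y:=\nabla^*v^*$ and $u:=\dv Y$. By \eqref{comm} we have $(\Delta^\Omega-1)Y=\epsilon Y$ and $\Delta^\Omega u=(2+\epsilon)u$. As $u$ has mean zero, either $u=0$ or $\epsilon=0$. In both cases $\nabla du$ is $J$-invariant, so $\|u\|^2=-(v,\nabla du)=0$. Then \eqref{yano} gives $L_Yg=0$, and $2\|Y\|^2=(v,L_Yg)=0$.
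\end{proof}

\begin{proof}[Proof of theorem \ref{locmax}]
If $q(A)<0$ for some $A\in\cH$, then $g$ is not a local maximum, by lemma \ref{weights}(a) and \eqref{unstable}. Assume now $q\geqslant0$. For $v\in\cE$ and small functions $u$ of mean zero, set
\[
\Phi(v,u):=\cW\big(g_v,(1+u)\Omega\big).
\]
The entropy is an infimum which, at the soliton, is attained by its potential at scale $1/2$. Therefore
\[
2\nu(g_v)-2\nu(g)\leqslant\Phi(v,u)-\Phi(0,0).
\]
We will choose $u$ so that the right hand side is non-positive. Let $\Gamma$ be the closure of the flow of $\xi$ in the isometry group. This torus preserves $J$, $\Omega$ and $\Phi$.

\textbf{STEP I. Invariant variations.} We show $\Phi(v,0)\leqslant\Phi(0,0)$ when $v$ is $\Gamma$-invariant. Write $g_t$ for $g_{tv}$. Let $J_t$ be its almost complex structure and $s_t$ its hermitian scalar curvature, normalized to equal $\Scal$ in the K\"ahler case. The volume form $dV$ of $g_t$ does not depend on $t$. We have $\Scal(g_t)\leqslant s_t$, the difference being a positive multiple of the squared norm of the Nijenhuis tensor (see \cite{Bl-Ia}). For a function $h$ with Hamiltonian field $\eta=J\nabla h$, the moment map identity of \cite{Don} reads
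\[
\frac d{dt}\int_Xs_t\,h\,dV=-\frac12\int_X\big\langle J_t(L_\eta g_t)^*,\dot g_t^*\big\rangle_{g_t}dV,
\]
where indices are raised with $g_t$. Take $h=e^{-f}$, so that $\eta=-h\xi$. The field $\xi=J_t\nabla_{g_t}f$ is Killing for $g_t$, so $L_\eta g_t=h(df\otimes g_t\xi+g_t\xi\otimes df)$. Since $\dot g_t$ is $J_t$-anti-invariant, the right hand side equals
\[
\int_X\dot g_t(\nabla_{g_t}f,\nabla_{g_t}f)\,\Omega=-\frac d{dt}\int_X|df|^2_{g_t}\Omega .
\]
Thus $\int_X(s_t+|df|^2_{g_t})\Omega$ is constant, and the claim follows.

\textbf{STEP II. Choice of gauge.} The operator
\[
\cS h:=L_{J\nabla h}\,g=2gJ\db\nabla h\in\cE
\]
has injective symbol. We show that every $g_v$ near $g$ is the pull-back by a symplectomorphism of some $g_{v'}$, with $\cS^*v'=0$ and $v'$ small in $C^{2,\alpha}$.

Fix a Weinstein neighborhood of the diagonal in $X\times X$. For small $h$, the graph of $dh$ becomes a Lagrangian $x\mapsto(\chi_h(x),\psi_h(x))$. Then $\varphi_h:=\psi_h\circ\chi_h^{-1}$ is a symplectomorphism, whose derivative in $h$ at $0$ is $\pm J\nabla h$. Define $v'$ by $g_{v'}=\varphi_h^*g_v$. The expression $(\cS^*v')\circ\chi_h$ is a non-linear differential operator of order four in $h$. It defines a $C^1$ map of $(v,h)$ from $C^8\times C^{4,\alpha}$ to $C^{0,\alpha}$, with partial derivative $\pm\cS^*\cS$ in $h$ at the origin.

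The implicit function theorem provides a small $h$ for which this expression is an element $h_0$ of the finite dimensional space $\Ker\cS$. Then
\[
0=(\cS^*v',h_0)=(h_0\circ\chi_h^{-1},h_0)\geqslant\tfrac12\|h_0\|^2 .
\]
So $\cS^*v'=0$, and $h$ is smooth by elliptic regularity. As $\nu$ is invariant under diffeomorphisms, we may assume from now on that $\cS^*v=0$ and that $v$ is small in $C^{2,\alpha}$.

\textbf{STEP III. Coercivity.} Write $v=v_0+v_1$, where $v_0$ is the $\Gamma$-average of $v$. Then $\cS^*v_1=0$. We claim that, for some $c>0$ independent of $v$,
\begin{equation}\label{coercive}
(\cL\Pi v_1,\Pi v_1)\geqslant c\|v_1\|^2_{H^1}.
\end{equation}
The operator $\cL$ is positive over $\cN$ by theorem \ref{main}, and it equals $\Xi\geqslant0$ over $\cH$. By lemma \ref{divfree}, all its eigenvectors in $\cE$ with non-positive eigenvalue are thus $\Gamma$-invariant. So only positive eigenvalues occur in $v_1$, and hence in $\Pi v_1$. By ellipticity, the left hand side of \eqref{coercive} controls $\|\Pi v_1\|^2_{H^1}$. It remains to prove $\|v_1\|_{H^1}\leqslant C\|\Pi v_1\|_{H^1}$.

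Write $v_1=\Pi v_1+L_Yg$, with $Y$ orthogonal to the Killing fields. Decompose $Y=J\nabla h+Y'$, where $\gamma:=\iota_{Y'}\omega$ satisfies $d^*\gamma=0$. The $J$-invariant part of $L_{Y'}g$ is that of $-\Pi v_1$, and it corresponds to the form $(d\gamma)^{1,1}$. The operator $\gamma\mapsto((d\gamma)^{1,1},d^*\gamma)$ on real $1$-forms has injective symbol. It is also injective. Indeed, if $(d\gamma)^{1,1}=0$ then $(d\gamma)^{2,0}$ is holomorphic, and a Fano manifold has $h^{2,0}=b_1=0$. Hence $\|Y'\|_{H^2}\leqslant C\|\Pi v_1\|_{H^1}$.

Finally, $v_1$ is the orthogonal projection of $v_1-\cS h=\Pi v_1+L_{Y'}g$ onto $\Ker\cS^*$. This projection is bounded in $H^1$, because $\cS$ has injective symbol. This proves \eqref{coercive}.

\textbf{STEP IV. Taylor expansion.} Set $\zeta_0:=(v_0,0)$ and $\zeta_1:=(v_1,\dv Y)$. Elliptic estimates for $Y$ give
\[
\|\zeta_0\|_{C^1}+\|\zeta_1\|_{C^1}\leqslant C\|v\|_{C^{2,\alpha}},\qquad\|\zeta_1\|_{H^1}\leqslant C\|v_1\|_{H^1}.
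\]
The linear form $D_{\zeta_0}\Phi$ is $\Gamma$-invariant and $\zeta_1$ has zero average, so $D_{\zeta_0}\Phi(\zeta_1)=0$. The direction $(L_Yg,L_Y\Omega)$ lies in the kernel of the Hessian of $\cW$. Thus \eqref{hess} gives
\[
D^2_0\Phi(\zeta_1,\zeta_1)=Q(\Pi v_1,0)=-\tfrac12(\cL\Pi v_1,\Pi v_1).
\]
After one integration by parts, the integrand of $\Phi(\zeta)$ is a polynomial of degree two in $\nabla\zeta$, with coefficients smooth in $\zeta$. So for $\zeta$ small in $C^1$,
\[
\big|(D^2_\zeta\Phi-D^2_0\Phi)(\zeta_1,\zeta_1)\big|\leqslant C\|\zeta\|_{C^1}\|\zeta_1\|^2_{H^1}.
\]
Taylor's formula at $\zeta_0$, the estimate \eqref{coercive} and step I now give
\[
\Phi(\zeta_0+\zeta_1)\leqslant\Phi(\zeta_0)-\left(\tfrac c4-C\|v\|_{C^{2,\alpha}}\right)\|v_1\|^2_{H^1}\leqslant\Phi(0,0)
\]
for small $v$.
\end{proof}

\section{Appendix}

\subsection{An estimate for concave functions}

\begin{lemma}\label{concave}
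Let $r\geqslant0$ be continuous, concave and not identically zero on $[0,T]$. Let $\rho:=r^2$, extended by zero, and assume \eqref{mean}. Then $T>2$ and
\[
\rho(s)\leqslant\left(\tfrac{13}{16}+\tfrac38s\right)^2\rho(\tfrac12)\quad\text{for }0\leqslant s\leqslant\tfrac12,\qquad\int_0^\infty\rho\,dt\geqslant25\,\rho(\tfrac12).
\]
\end{lemma}

\begin{proof}
Let $\phi(t):=(t-2)e^{-t}$. Clearly $T>2$, and we may assume $r(1/2)=1$. Let $\ell(t)=1+\sigma(t-1/2)$ be the affine function which agrees with $r$ at $1/2$ and at $2$. By concavity,
\[
2t\leqslant r\leqslant\ell\ \text{ on }[0,\tfrac12],\qquad r\geqslant\ell\geqslant0\ \text{ on }[\tfrac12,2],\qquad r\leqslant\ell\ \text{ on }[2,T].
\]
In particular $-2/3\leqslant\sigma\leqslant2$. Let $\rho_*:=4t^2$ on $[0,1/2]$ and $\rho_*:=\ell^2$ afterwards. Then $\rho\geqslant\rho_*$ on $[0,2]$ and $\rho\leqslant\rho_*$ on $[2,\infty)$. Hence
\[
0\leqslant\int_0^\infty\phi\rho_*\,dt=e^{-1/2}(3\sigma^2+\sigma-c),\qquad c:=14-8\sqrt e>0.81 .
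\]
On $[-2/3,3/8]$ we have $3\sigma^2+\sigma\leqslant51/64<c$. So $\sigma>3/8$, which gives the first inequality.

Let $\mu:=\phi(9/2)=\frac52e^{-9/2}$. We have $\phi\leqslant\mu$ outside $[2,9/2]$, and $\phi\geqslant\mu$ on $[2.3,4.5]$. Since $\phi$ is concave on $[2,2.3]$, the integral of $(\mu-\phi)_+$ over this interval is at most $0.15\mu$. Therefore
\[
-\mu\int_0^\infty\rho\,dt\leqslant\int_0^\infty(\phi-\mu)\rho\,dt\leqslant\int_0^{9/2}(\phi-\mu)\rho_*\,dt+0.15\,\mu\,(1+1.8\sigma)^2 .
\]
Direct integration gives
\[
\int_0^{9/2}\rho_*\,dt=\tfrac{25}6+16\sigma+\tfrac{64}3\sigma^2,\qquad
\int_{9/2}^\infty\phi\rho_*\,dt=e^{-9/2}\left(\tfrac72+37\sigma+103\sigma^2\right).
\]
Using $54.5<e^4<54.6$ we obtain
\begin{align*}
\int_0^\infty\rho\,dt&\geqslant\tfrac{25}6+16\sigma+\tfrac{64}3\sigma^2+\tfrac25\left(\tfrac72+37\sigma+103\sigma^2\right)\\
&\quad-\tfrac25e^4(3\sigma^2+\sigma-c)-0.15(1+1.8\sigma)^2\\
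&\geqslant23+8.4\sigma-3.5\sigma^2 .
\end{align*}
The last function is concave, and it exceeds $25$ at $\sigma=3/8$ and at $\sigma=2$.
\end{proof}

\subsection{Sections of the polytopes}

\begin{lemma}\label{slice}
Let $0\leqslant a_1\leqslant a_2\leqslant a_3$ have sum $2$, and let $P$ be one of the polytopes \eqref{polytopes}. Then there is $s\in[0,1/2]$ such that
\[
\rho_P(s)\geqslant\tfrac38\left(\tfrac{13}{16}+\tfrac38s\right)^2 .
\]
\end{lemma}

\begin{proof}
The right hand side is at most $3/8$. The area of a plane section of $P$ is upper semicontinuous in the plane. So we may assume that $a_1,2a_1,a_2,a_3$ are positive and distinct. We have $a_1a_2a_3\leqslant8/27$.

\textbf{The first polytope.} Let $b_1<b_2<b_3$ be the numbers $2a_1,a_2,a_3$ in increasing order. Then
\[
B:=b_2+b_3-b_1=2+a_1-2b_1\leqslant2,\qquad b_2b_3\leqslant(a_1+a_2)a_3\leqslant1 .
\]
For $0\leqslant s\leqslant b_2$ we have
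\[
\rho_P(s)=\frac{s^2}{b_1b_2b_3}-\frac{(s-b_1)_+^2}{b_1(b_2-b_1)(b_3-b_1)} .
\]
If $b_1\geqslant1/2$, then $\rho_P(1/2)=1/(8a_1a_2a_3)\geqslant27/64$. Assume $b_1<1/2$. The function $\rho_P$ is concave on $[b_1,b_2]$. It equals $s/(b_2b_3)$ at $s=b_1$ and at $s=s_*:=b_2b_3/B\in[b_1,b_2]$. If $s_*\leqslant1/2$, then $\rho_P(s_*)=1/B\geqslant1/2$. Otherwise $\rho_P(1/2)\geqslant1/(2b_2b_3)\geqslant1/2$.

\textbf{The second polytope.} It contains the unit simplex. So if $a_1\geqslant1/2$, then again $\rho_P(1/2)\geqslant1/(8a_1a_2a_3)\geqslant27/64$. Assume $a_1<1/2$ and take $s:=\min\{a_2,1/2\}$. The numbers $a_j':=a_j+k_ja_1$, $j=2,3$, have sum $2$ and are at least $a_2-a_1$. Hence $a_2'a_3'\geqslant(a_2-a_1)(a_3+2a_1)$. The section $\{l=s\}$ of $P$ projects onto the region
\[
y_2,y_3\geqslant0,\qquad a_2y_2+a_3y_3\leqslant s,\qquad a_2'y_2+a_3'y_3\geqslant s-a_1 .
\]
Using $(s-a_1)/(a_2-a_1)\leqslant s/a_2$ we obtain
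\[
\rho_P(s)\geqslant\frac1{2a_1}\left[\frac{s^2}{a_2a_3}-\frac{(s-a_1)^2}{a_2'a_3'}\right]\geqslant\frac{s\,(a_3+2s)}{2a_2a_3(a_3+2a_1)} .
\]
Notice that $a_3+2a_1\leqslant2$. If $s=a_2$, the last bound is at least $(1+s)/4$. This dominates the required convex function on $[0,1/2]$, since it does so at both endpoints. If $s=1/2$, we use
\[
\frac{a_3+1}{a_3+2a_1}\geqslant\frac32-a_1\geqslant\frac38(2-a_1)^2\geqslant\frac32a_2a_3
\]
to conclude $\rho_P(1/2)\geqslant3/8$.
\end{proof}

\end{document}
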